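# A short proof of the compression formula for free products of II₁–factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The formula of Dykema and Rădulescu for compressions of free products of II₁–factors is given a short proof, valid for finite and infinite families and for every value of the parameter. The main step shows that, in a free product with a diffuse algebra, a II₁–factor can be exchanged for the direct sum of one of its corners and $L(\mathbf Z)$. The free dimension calculus is not used.

## Introduction.

Up to isomorphism, a corner $pMp$ of a II₁–factor $M$ depends only on the trace $t$ of $p$. These corners and their amplifications are the rescalings $M_t$ of Murray and von Neumann [9], and the numbers $t$ with $M_t\cong M$ form the fundamental group $\mathcal F(M)$.

Voiculescu [14] computed $L(F_n)_{1/k}$ by means of random matrices. His work led Dykema [3] and Rădulescu [11] to the interpolated free group factors $L(F_r)$, $1<r\le\infty$. These are the usual group factors when $r$ is an integer or $\infty$, and they satisfy
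$$L(F_r)_t\cong L(F_{1+(r-1)t^{-2}})\qquad(0<t<\infty),\tag{1}$$
$$L(F_r)*L(F_{r'})\cong L(F_{r+r'}).\tag{2}$$
Shlyakhtenko [12] then found the compressions of $M*L(F_r)$ for an arbitrary II₁–factor $M$. The general case is due to Dykema and Rădulescu [5, Theorem 1.5]: for II₁–factors $A(\iota)$ and $0<t<1$,
$$\Big(\mathop{*}_{\iota\in I}A(\iota)\Big)_t\cong\Big(\mathop{*}_{\iota\in I}A(\iota)_t\Big)*L(F_s),\qquad s=(|I|-1)(t^{-2}-1),\tag{3}$$
with a hyperfinite algebra in place of $L(F_s)$ when $s\le1$. This formula underlies the later work [4], [6], [7].

The proof in [5] treats integer values of $1/t$ separately. For other $t$, it identifies the compression with a free product of $|I|+1$ algebras amalgamated over a two dimensional subalgebra, and then removes the amalgamation. A further argument handles $s<1$. Each stage draws on the free dimension calculus of [2]. The only other proof we know, [4, Theorem 2.1], is a refinement that starts from the same decomposition.

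In this paper we derive (3) from the isomorphism
$$N*A\cong N*\big(\underset{t}{A_t}\oplus L(\mathbf Z)\big),\tag{4}$$
where $N$ is diffuse and $A$ is a II₁–factor. For $t\ge1/2$, both sides of (4) are obtained from the factor $N*(A_t\oplus\mathbf C)$ by freely adjoining one partial isometry of size $1-t$. In a factor, the positions of its initial and final projections do not matter. Once (4) is known, the projection by which we compress is central in its own free factor, and the arithmetic nature of $t$ plays no role.

In §1 we prove (4). In §2 we deduce the full statement of [5, Theorem 1.5], and its corollary on fundamental groups. Apart from (1) and (2), we quote only two basic facts from [3], stated at the start of §2. We do not use the isomorphism of the free group factors announced in [10]. The trace–scaling automorphisms of [5, §2] are a separate matter and are not treated here.

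Several of our tools have precedents. Dykema turned matrix units into free Haar unitaries in [3, Theorem 3.5] and [2, Proposition 3.1], and [1, Corollary 3.6] is an analogue of (4) for matrix algebras. The point in (4) is that only one end of the partial isometry needs to be a minimal projection. Definition 1.2 adapts the reduced word condition for HNN extensions [13], and moving the ends of a partial isometry is analogous to sliding the edges of a treeing [8]. The algebra $P\langle t\rangle$ below is the free subproduct $P*[t,L(\mathbf Z)]$ of [4]. Lemmas 1.1, 2.1 and 2.2 are known, the last two from [2], and we include their proofs. The device of comparing two factors at a smaller scale is taken from [5].

## §1. Free partial isometries.

An *algebra* will mean a von Neumann algebra with a specified normal faithful tracial state, always written $\tau$. No separability is assumed. Isomorphisms preserve traces, free products are taken with respect to traces, and corners carry the renormalized trace. We write $\underset{t}{A}\oplus B$ or $B\oplus\underset{t}{A}$ for the direct sum in which the unit of $A$ has trace $t$. Any such sum of two copies of $L(\mathbf Z)$ is isomorphic to $L(\mathbf Z)$. An algebra is diffuse if and only if it contains a Haar unitary, that is, a unitary $u$ with $\tau(u^k)=0$ for all $k\ne0$.

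The symbols $\perp$ and $\ominus$ refer to the inner product $\langle x,y\rangle=\tau(y^*x)$, and $X^\circ=X\cap\ker\tau$. A *reduced word* in $N*B$ is a nonempty alternating product of letters from $N^\circ$ and $B^\circ$. Two reduced words are orthogonal unless they have the same length and begin in the same algebra. In that case their inner product is the product of the inner products of corresponding letters.

**Lemma 1.1.** *Let $M=N*B$, let $D\subseteq B$ be a unital subalgebra and let $P=N*D\subseteq M$.*

*(i) If $m\ge1$, $b_j\in B\ominus D$ and $y_j\in P\ominus D$, then $b_1y_1b_2\cdots y_{m-1}b_m\perp P$.*

*(ii) If $N$ is diffuse and $B\neq\mathbf C$, then $M$ is a II₁–factor.*

*Proof.* (i) Approximate each $y_j$ by Kaplansky's density theorem, and subtract from the approximants their conditional expectations onto $D$. This reduces us to the case where each $y_j$ is a reduced word in $N^\circ$ and $D^\circ$ with at least one letter from $N^\circ$. Since $B\ominus D$ is a $D$–bimodule, a first or last letter from $D^\circ$ can be absorbed into the neighboring $b_j$. The product is then a reduced word with a letter in $B\ominus D$. It is therefore orthogonal to $1$ and to all reduced words in $N^\circ$ and $D^\circ$.

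(ii) Let $u\in N$ be a Haar unitary. The space $L^2(M)\ominus L^2(N)$ is densely spanned by the elements $awa'$, where $a,a'\in N$ and $w$ is a reduced word beginning and ending in $B^\circ$. For two such elements,
$$\langle u^kawa'u^{-k},\,cw'c'\rangle=\langle u^ka,c\rangle\,\langle w,w'\rangle\,\langle a'u^{-k},c'\rangle\longrightarrow0\qquad(k\to\infty).$$
Thus no nonzero vector in this space commutes with $u$, and the center of $M$ lies in $N$. If $z\in N^\circ$ is central and $0\neq b\in B^\circ$, then $zb$ and $bz$ are both equal and orthogonal. Hence $\|z\|_2\|b\|_2=0$ and $z=0$. ∎

**Definition 1.2.** Let $P\subseteq M$ be a unital subalgebra and let $v\in M$ be a nonzero partial isometry with $v^*v,\,vv^*\in P$. A *$v$–word over $P$* is a product
$$v^{\epsilon_1}y_1v^{\epsilon_2}\cdots y_{m-1}v^{\epsilon_m}\qquad(m\ge1,\ \epsilon_j\in\{1,*\},\ y_j\in P)$$
in which $\tau(v^{\epsilon_j}y_jv^{\epsilon_{j+1}})=0$ whenever $\epsilon_j\ne\epsilon_{j+1}$. We say $v$ is *free over $P$* if all $v$–words over $P$ are orthogonal to $P$.

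Suppose that $v^*v=vv^*=q$. We may then replace each $y_j$ by $qy_jq$ and split it into its scalar and centered parts. This shows that the $v$–words have the same span as the products $v^{k_1}y_1\cdots y_{m-1}v^{k_m}$ with $k_j\ne0$ and $y_j\in(qPq)^\circ$, where $v^{-1}$ means $v^*$. So in this case
$$v\text{ is free over }P\iff v\text{ is a Haar unitary of }qMq\text{ that is }*\text{–free from }qPq.\tag{5}$$

**Lemma 1.3.** *Let $P$ be a II₁–factor and let $0<t<1$. There is an algebra $P\langle t\rangle$, unique up to isomorphism, that is generated by $P$ and a partial isometry $v$ free over $P$ with $\tau(v^*v)=t$. It is a II₁–factor, and*
$$P\langle t\rangle_t\cong P_t*L(\mathbf Z).$$

*Proof.* Fix a projection $q\in P$ of trace $t$, and let $v$ be as in the statement. If $a,b\in P$ are unitaries, then every $(avb)$–word is a $v$–word multiplied at its ends by unitaries of $P$. Hence $avb$ is also free over $P$. As $P$ is a factor, we may therefore assume that $v^*v=vv^*=q$.

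Since $v=qvq$, the trace of any monomial in $P,v,v^*$ that involves $v$ or $v^*$ equals the trace of the monomial obtained by combining its end letters and compressing its letters from $P$ by $q$. By (5), this number is determined by $P$ and $q$, which proves uniqueness. Moreover,
$$qW^*(P,v)q=W^*(qPq,v)\cong qPq*L(\mathbf Z).$$
This corner is a II₁–factor and $q$ has central support $1$, so $W^*(P,v)$ is a II₁–factor. For existence, rescale the inclusion $qPq\subseteq qPq*L(\mathbf Z)$ by $1/t$ and use (5). ∎

**Lemma 1.4.** *Let $B$ be generated by a unital subalgebra $D$ and a partial isometry $v$ that is free over $D$, with $\tau(v^*v)=t<1$. If $N*D$ is a II₁–factor, then*
$$N*B\cong(N*D)\langle t\rangle.$$
*In particular, if $N$ is diffuse and $C$ is any algebra, then*
$$N*\big(\underset{t}{L(\mathbf Z)}\oplus C\big)\cong\Big(N*\big(\underset{t}{\mathbf C}\oplus C\big)\Big)\langle t\rangle.\tag{6}$$

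*Proof.* We must show that $v$ is free over $P=N*D$. In a $v$–word over $P$, write each $y_j$ as the sum of its conditional expectation onto $D$ and an element of $P\ominus D$. Because $v^*v$ and $vv^*$ lie in $D$, both summands inherit the trace condition of Definition 1.2. So we may assume that each $y_j$ lies either in $D$ or in $P\ominus D$.

Cut the word at the letters from $P\ominus D$. The pieces are $v$–words over $D$, so they belong to $B\ominus D$. By Lemma 1.1(i), the word is orthogonal to $P$.

For (6), take $D=\mathbf C\oplus C$ and let $v$ be a Haar unitary generating the summand $L(\mathbf Z)$. Then $v$ is free over $D$ by (5), and $N*D$ is a II₁–factor by Lemma 1.1(ii). ∎

**Lemma 1.5.** *If $N$ is diffuse, $A$ is a II₁–factor and $0<t<1$, then*
$$N*A\cong N*\big(\underset{t}{A_t}\oplus L(\mathbf Z)\big).$$

*Proof.* Put $B(1)=A$ and $B(a)=\underset{a}{A_a}\oplus L(\mathbf Z)$ for $0<a<1$. It suffices to show that $N*B(a)\cong N*B(b)$ when $a/2\le b<a\le1$, since finitely many such steps lead from $1$ to $t$.

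Write $B(a)=K\oplus C$, where $K=A_a$ and where $C$ is $L(\mathbf Z)$, or is absent if $a=1$. Split the unit of $K$ into projections $p$ and $q$ whose traces in $B(a)$ are $b$ and $a-b$. As $a-b\le b$, there is $v\in K$ with $v^*v=q$ and $vv^*\le p$. Let
$$D=pKp\oplus\mathbf Cq\oplus C.$$
Then $D$ and $v$ generate $B(a)$, because $pKq=(pKp)v$ and $qKq=v^*(pKp)v$.

We claim that $v$ is free over $D$. For $y\in D$ we have $vyv=v^*yv^*=0$. Also $vyv^*$ is a scalar multiple of $vv^*$, so it vanishes if its trace does. Hence the only nonzero $v$–words over $D$ are $v$, $v^*$ and elements $v^*yv$ of trace zero. These lie in $pKq$, $qKp$ and $(qKq)^\circ$ respectively, and all three spaces are orthogonal to $D$. This proves the claim.

By Lemma 1.1(ii), $N*D$ is a II₁–factor. Lemma 1.4, followed by (6), now gives
$$N*B(a)\cong(N*D)\langle a-b\rangle\cong N*\big(pKp\oplus L(\mathbf Z)\oplus C\big)\cong N*B(b).\qquad∎$$

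## §2. Compressions of free products.

Let $R$ be the hyperfinite II₁–factor. We use (1) and (2), which are Theorems 2.4 and 4.1 of [3], and two more facts from that paper. First, by its Definition 2.1 and Corollary 3.6,
$$L(F_r)*L(\mathbf Z)\cong L(F_{r+1})\cong L(F_r)*R\qquad(1<r\le\infty).\tag{7}$$
Second, by its Proposition 3.2, two free projections of trace $1/2$ generate $L(\mathbf Z)\otimes M_2(\mathbf C)$, and in this algebra they and their complements are all equivalent to $1\otimes e_{11}$.

Put $E(t)=\underset{t}{\mathbf C}\oplus L(\mathbf Z)$ for $0<t<1$, and put
$$Q(s)=\begin{cases}L(F_s)&\text{if }1<s\le\infty,\\ R&\text{if }s=1,\\ R\oplus\underset{\alpha}{\mathbf C}&\text{if }0<s<1,\text{ where }1-\alpha^2=s,\\ \mathbf C&\text{if }s=0.\end{cases}$$

The next lemma is an iterated form of [2, Theorem 1.2].

**Lemma 2.1.** *Let $M$ be a free product of algebras $B_j$. Let $(C_k)$ be a family of direct summands of the $B_j$, with units $p_k$, such that summands of the same $B_j$ are orthogonal. Let $F\subseteq M$ be the free product obtained by shrinking every $C_k$ to $\mathbf Cp_k$. If all the $p_k$ are equivalent in $F$ to a projection $p$, then*
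$$pMp\cong pFp*\Big(\mathop{*}_kC_k\Big).$$

*Proof.* Choose $w_k\in F$ with $w_k^*w_k=p$ and $w_kw_k^*=p_k$. Then $M$ is generated by $F$ and the algebras $w_k^*C_kw_k\subseteq pMp$. Hence $pMp$ is generated by $pFp$ and these algebras.

Fix $k$. Let $B$ be the $B_j$ containing $C_k$ and let $N$ be the free product of the others. Put $D=\mathbf Cp_k\oplus(1-p_k)B$ and $P=N*D$. Since $p_kDp_k=\mathbf Cp_k$, we have $C_k^\circ\subseteq B\ominus D$ and $(p_kPp_k)^\circ\subseteq P\ominus D$. By Lemma 1.1(i), $C_k$ is free from $p_kPp_k$.

Conjugating by $w_k\in P$, we see that $w_k^*C_kw_k$ is free from $pPp$, which contains $pFp$ and all the $w_l^*C_lw_l$ with $l\ne k$. As this holds for every $k$, the whole family is free. ∎

**Lemma 2.2.** *Let $n\in\{2,3,\ldots,\infty\}$ and $0\le s\le\infty$. For all sufficiently small $t>0$,*
$$Q(s)*E(t)^{*n}\cong L(F_{s+n(1-t^2)}).$$

*Proof.* Let $H$ be $L(\mathbf Z)$ or $R$. We first show that
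$$L(F_r)*\big(H\oplus\underset{\alpha}{\mathbf C}\big)\cong L(F_{r+1-\alpha^2})\qquad(0<\alpha<1,\ r>1+\alpha^2).\tag{8}$$
Put $P=L(F_{r-\alpha^2})$. By Lemma 1.3, (1) and (7), the factors $P\langle\alpha\rangle$ and $L(F_r)$ have isomorphic compressions by $\alpha$, so they are isomorphic. Therefore
$$P\langle\alpha\rangle*\big(H\oplus\underset{\alpha}{\mathbf C}\big)\cong\Big(P*\big(H\oplus\underset{\alpha}{\mathbf C}\big)\Big)\langle\alpha\rangle\cong P*\big(H\oplus\underset{\alpha}{L(\mathbf Z)}\big)\cong P*H$$
computes the left side of (8). Here the first step is Lemma 1.4 and the second is (6). The third is trivial for $H=L(\mathbf Z)$ and is Lemma 1.5 for $H=R$. Now (7) gives (8).

Let $t<1/2$ and write $E(t)=\underset{1/2}{E(2t)}\oplus L(\mathbf Z)$. Apply Lemma 2.1 to the four resulting summands in the factor $E(t)*E(t)$. The algebra $F$ is generated by two free projections of trace $1/2$, so $pFp\cong L(\mathbf Z)$. Using (8) twice, we get
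$$\big(E(t)*E(t)\big)_{1/2}\cong L(F_3)*E(2t)*E(2t)\cong L(F_{5-8t^2}).$$
Thus $E(t)*E(t)\cong L(F_{2-2t^2})$ by (1). Since $2-2t^2>1+t^2$, formula (8) and induction give $E(t)^{*n}\cong L(F_{n(1-t^2)})$ for finite $n$.

If $n=\infty$, grouping by fours gives a free product of infinitely many copies of $L(F_r)$ with $r=4-4t^2>3$. Split the $k$th copy as $L(F_{a_k})*L(F_{r-a_k})$, where $a_1=2$ and $a_{k+1}\in(1,2]$ is chosen to make $r-a_k+a_{k+1}$ an integer. Regrouping by (2) gives an infinite free product of ordinary free group factors, which is $L(F_\infty)$.

Finally, taking the free product with $Q(s)$ adds $s$ to the index. This is trivial for $s=0$, follows from (2) or (7) for $s\ge1$, and follows from (8) for $0<s<1$ provided that $2t^2<s$. ∎

**Theorem 2.3.** *Let $(A(\iota))_{\iota\in I}$ be a finite or countably infinite family of II₁–factors with $|I|\ge2$, and let $M=\mathop{*}_{\iota\in I}A(\iota)$. For every $0<t<1$,*
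$$M_t\cong\Big(\mathop{*}_{\iota\in I}A(\iota)_t\Big)*Q\big((|I|-1)(t^{-2}-1)\big).\tag{9}$$
*If $I$ is infinite, then moreover*
$$M\cong M*L(F_\infty)\qquad\text{and}\qquad M_t\cong\mathop{*}_{\iota\in I}A(\iota)_t.\tag{10}$$

*Proof.* Let $n=|I|$. We claim that for each $0\le s\le\infty$ and all sufficiently small $\varepsilon>0$,
$$\big(Q(s)*M\big)_\varepsilon\cong\Big(\mathop{*}_{\iota\in I}A(\iota)_\varepsilon\Big)*L\big(F_{s\varepsilon^{-2}+(n-1)(\varepsilon^{-2}-1)}\big).\tag{11}$$
Partition $I$ into finite sets, each with at least two elements. Within each set, apply Lemma 1.5 to one index at a time. The free product over the remaining indices of that set is diffuse at every stage, so we obtain
$$Q(s)*M\cong Q(s)*\mathop{*}_{\iota\in I}\big(\underset{\varepsilon}{A(\iota)_\varepsilon}\oplus L(\mathbf Z)\big).$$
Now apply Lemma 2.1 to the summands $A(\iota)_\varepsilon$. Here $F=Q(s)*E(\varepsilon)^{*n}$, which by Lemma 2.2 is the factor $L(F_{s+n(1-\varepsilon^2)})$. The units of the summands all have trace $\varepsilon$, so they are equivalent in $F$. Computing $F_\varepsilon$ by (1) gives (11).

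To prove (9), apply (11) to the family $(A(\iota))$ with $s=0$ at scale $t\varepsilon$. Then apply it to the family $(A(\iota)_t)$ with $s=(n-1)(t^{-2}-1)$ at scale $\varepsilon$. For small $\varepsilon$, both applications yield
$$\Big(\mathop{*}_{\iota\in I}A(\iota)_{t\varepsilon}\Big)*L\big(F_{(n-1)(t^{-2}\varepsilon^{-2}-1)}\big).$$
The two sides of (9) are thus II₁–factors with isomorphic compressions by $\varepsilon$, and hence are isomorphic.

If $n=\infty$, the right side of (11) does not depend on $s$. Comparing $s=0$ with $s=\infty$ gives $M\cong M*L(F_\infty)$. Applying this to the family $(A(\iota)_t)$ and using (9) gives the second isomorphism in (10). ∎

**Corollary 2.4.** *If $A(1),A(2),\ldots$ are II₁–factors, then*
$$\bigcap_{k=1}^\infty\mathcal F(A(k))\subseteq\mathcal F\Big(\mathop{*}_{k=1}^\infty A(k)\Big).$$

*Proof.* Both sides are groups, so it suffices to consider $t<1$, where (10) applies. ∎
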